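# TileQ: Provable Residual Neural Networks on Analog Rydberg Atom Quantum Computers in Time Independent of Image Size

Claude

*Autonomous unpublished manuscript*

## Abstract

Analog Rydberg atom computers have been proposed as a platform for residual neural networks (ResNets), but existing designs do not guarantee that the device computes a given network. We introduce TileQ, which compiles any convolutional ResNet with a pooled linear head into one schedule of bounded laser pulses. The schedule reproduces the network's output to error $\varepsilon$ on every input, and its duration does not depend on the image size. It needs only $1+\gamma$ atoms per input feature on large images, for any $\gamma>0$. For a fixed architecture with Lipschitz constant $\Lambda$, the duration is $\tilde O(\Lambda/\varepsilon)$, and we prove a worst-case lower bound that matches up to logarithms. We also characterize all functions that this hardware can compute in size-independent time. The results are theoretical and require longer runs than present devices allow.

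## 1. Introduction

Neutral-atom arrays have become a testbed for quantum machine learning (QML). One laser drives hundreds of qubits at once, and classical data can be written directly into the Hamiltonian [4, 5]. ResQ, by DiBrita, Han and Patel [1], applies this hardware to ResNets [2], drawing on the analogy between Schrödinger evolution and neural ODEs [3]. It loads $3+N/2$ features onto $N$ atoms, trains the pulses, and classifies by the fraction of excited atoms. With four atoms and five principal components, it outperforms classical models of similar size.

That work leaves its central motivation unproved. It aims at ResNets whose execution time is independent of problem size. However, no result connects its output to any particular ResNet or says which functions a run of fixed length can express.

Convolutional networks offer a closer correspondence. A global pulse treats every region of the array alike, as weight sharing treats every region of an image. The fraction of excited atoms is a global average pool. **We turn this correspondence into TileQ, a compiler with a worst-case guarantee that uses only the controls and readout of ResQ.**

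**This paper contributes the following:**

- **A guarantee.** TileQ reproduces any pooled convolutional ResNet to error $\varepsilon$ in time independent of image size (Theorem 1). The proof covers the full, always-on van der Waals interaction.
- **More features per atom.** TileQ loads $N/(1+\gamma)$ raw features, compared with $3+N/2$ for ResQ. A single static coupling serves as both an atom's address and its data.
- **The exact scope of constant time.** Size-independent time suffices precisely for uniform limits of averages of local Lipschitz functions, and TileQ reaches all of them (Theorem 2). Fully connected ResNets do not qualify in general.
- **Optimal precision cost.** Time $\Omega(\Lambda/\varepsilon)$ is necessary for every layout and schedule that stores each feature on boundedly many atoms (Theorem 3).
- **Robustness.** Sensitivity to single-atom noise does not grow with the array, and one shot suffices on large images (Proposition 2).

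## 2. Brief and Relevant Background

### 2.1 Qubits and Rydberg Atoms

Each atom is a qubit with ground state $|0\rangle$ and Rydberg state $|1\rangle$. We write $X,Z$ for Pauli matrices and $\hat n=|1\rangle\langle1|=(1-Z)/2$. An analog run starts in $|0\cdots0\rangle$, evolves under a Hamiltonian, and ends by measuring every atom. Atoms do not move, and there are no intermediate measurements.

### 2.2 Residual Neural Networks

We consider networks made of unpadded convolutions, strides, ReLUs and skip connections, followed by global average pooling and a linear head for binary classification. A convolutional neural ODE with a fixed-step explicit solver is an example.

Each position of the final $n\times n$ feature map is the same function of an $r\times r$ window of a $c$-channel image. Windows are spaced by a stride $s\le r$. The image has $d=c((n-1)s+r)^2$ features in $[0,1]$, and a window has $\rho=cr^2$. The head commutes with pooling, so after rescaling the logit the output is

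$$f(x)=\frac1{n^2}\sum_{p}g\big(x|_{\text{window }p}\big),\qquad g:[0,1]^\rho\to[0,1],\tag{1}$$

with decision threshold $1/2$. A fully connected ResNet is the case $n=r=s=1$.

Let $\Lambda\ge1$ be a Lipschitz constant of $g$ in the sup norm. For a target error $\varepsilon\in(0,1/2)$, put $b=\lceil\log_2(32\Lambda/\varepsilon)\rceil$. Let $S\ge\rho$ be the size of a Boolean circuit that evaluates $g$ to within $2^{-b}$, with inputs and output that are multiples of $2^{-b}$ in $[0,1]$.

Suppose a window takes $A$ arithmetic operations, with $\beta$-bit weights and depth $L_0$. Exact fixed-point arithmetic then gives $S=O\big(A\,(b+L_0(\beta+\log A))^2\big)$. Throughout, $\tilde O$ hides factors polylogarithmic in $S$, $\Lambda$, $1/\varepsilon$ and the tile size. It never hides a dependence on $n$.

## 3. Related and Prior Work

ResQ [1] is the closest work. Rydberg reservoirs [5] and analog graph networks [6] also encode data in local detunings and are evaluated empirically. Gate-based work includes quantum residual architectures [7], coherent ResNet inference on amplitude-encoded vectors [8], and reversible circuits for classical networks [9]. These assume individually addressed gates.

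On expressivity, Tao, Hu and Wu [10] prove that pulse-based models are universal approximators under a controllability condition, without a bound on the duration. Quantitative approximation bounds are known for gate-based models [11, 12].

On global control, Cesa and Pichler [13] obtain universal computation with two atomic species under blockade. Hu et al. [14] give a non-constructive universality criterion for chains. Werner [15] simulates circuits in the global transverse-field Ising model with polynomial overhead in time, qubit number and energy scale. That model has fewer controls than ours. We use the modulated local detuning to keep the energy scale constant and to spend one atom per qubit, even when the same atom holds an unknown analog input.

Several of our tools are established:

- Frequency-selective composite pulses come from ensemble control and quantum signal processing (QSP) [16–19].
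- Hadamard-matrix refocusing comes from NMR [20].
- Size-independent error bounds for local observables follow the approach of [22].
- Our lower bound combines moment matching [24] with the polynomial method [25].

*To our knowledge, TileQ is the first analog Rydberg design proved to compute a given ResNet, and the first with matching bounds on its duration in $\Lambda$ and $\varepsilon$.*

## 4. TileQ's Design

TileQ splits the atoms into identical, well-separated tiles, each holding one image patch. Global pulses make every tile run the same circuit on its own patch. The circuit picks a random window, reads it from the Hamiltonian, evaluates $g$, and spreads a bit of that bias across the tile. The network is trained classically, and its weights are compiled into the pulses.

### 4.1 Analog Rydberg Atom Dynamics

We use the Hamiltonian of [1], with the laser phase fixed to zero as it is there:

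$$H(t)=\frac{\Omega(t)}2\sum_iX_i-\sum_i\big(\Delta(t)+\delta(t)h_i\big)\hat n_i+\sum_{i<j}\frac{C_6}{|\vec p_i-\vec p_j|^6}\hat n_i\hat n_j.\tag{2}$$

A *program* consists of three things:

- Positions $\vec p_i$ in the plane, at mutual distance at least 1.
- A continuous, piecewise-linear schedule on $[0,T]$ with $0\le\Omega\le1$, $|\Delta|\le1$ and $-1\le\delta\le0$. Breakpoints are at least one time unit apart.
- Static couplings $h_i\in[0,1]$, each a constant or an affine function of one feature.

Other hardware limits on amplitude, slew rate or spacing change only constants. The program's *multiplicity* is the largest number of couplings that depend on a single feature. Its *soft label* is $F(x)=N^{-1}\sum_i\langle\hat n_i\rangle$ at time $T$.

We switch on one control at a time. A trapezoid of area $\tau$ takes time at most $\tau+3$. Without interactions, trapezoids in $\Omega$, $\Delta$ and $\delta$ apply $e^{-i\tau X/2}$, $e^{\pm i\tau\hat n}$ and $e^{-i\tau h_i\hat n}$, respectively. By Euler's decomposition, any one rotation can thus be applied to all atoms in time $O(1)$.

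### 4.2 Atom Grid and Feature Encoding

A tile has $q=D+W$ atoms: $D$ data atoms and $W\le D$ work atoms. They fill the first $q$ sites, in row order, of a square grid of side $\lceil\sqrt q\rceil$ and spacing $\sigma$. Neighbors interact with strength $J=C_6/\sigma^6$. The tiles sit on a square grid of pitch $\Gamma\sigma$, where $\Gamma\ge2\lceil\sqrt q\rceil$.

The atom with address $a\in\{0,\dots,q-1\}$ stores a value $y_a\in[0,1]$ through

$$h_a=\frac{a+\tfrac14+\tfrac12y_a}{q}.\tag{3}$$

Work atoms have $y_a=0$. *Short pulse sequences will resolve only the address $a$, while long ones will resolve the value $y_a$.*

### 4.3 Laser Dynamics: Addressing

We use the following form of the QSP theorem [18, 19], also stated in [12]. Let $P$ be a complex trigonometric polynomial of degree at most $\ell$ with $|P|\le1$. Then $P(\theta)$ is the top-left entry of a product of $O(\ell)$ copies of $e^{i\theta Z/2}$ interleaved with fixed elements of $SU(2)$.

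**Lemma 1 (local layers).** *Let $U_0,\dots,U_{q-1}\in SU(2)$ and $\eta\in(0,1)$. There is a pulse sequence of duration $O(q\log(q/\eta))$ that, without interactions, applies $U_a$ to each atom of address $a$, up to a phase and an operator-norm error $\eta$. This holds for all values $y_a$.*

*Proof.* Write $U_a=e^{i\phi_aZ}e^{i\phi_a'X}e^{i\phi_a''Z}$. A global rotation exchanges $X$ and $Z$, so it suffices to implement $e^{i\phi_aZ}$ with error $\eta/3$.

A $\delta$-pulse of area $2\pi$ applies $e^{i\theta Z/2}$ up to a phase, where $\theta=2\pi h_a$. By (3), $\theta$ lies in the arc $[2\pi a/q,2\pi(a+1)/q]$, at distance at least $\pi/(2q)$ from its ends. Let $u$ be the step function equal to $e^{i\phi_a}$ on arc $a$. Let $P$ be the convolution of $u$ with the probability density proportional to

$$\left(\frac{\sin 4q\theta}{8q\sin(\theta/2)}\right)^{2j}.$$

Then $|P|\le1$, and $P$ has degree at most $8qj$.

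The ratio in parentheses is at least $1/2$ for $|\theta|\le\pi/(8q)$. Its modulus is at most $1/4$ for $\pi/(2q)\le|\theta|\le\pi$. The latter region therefore has mass at most $8q\,4^{-j}$. For a suitable $j=O(\log(q/\eta))$, we get $|P(2\pi h_a)-e^{i\phi_a}|\le\eta^2/18$.

QSP gives a product $V\in SU(2)$ with top-left entry $P$, and

$$\|V-e^{i\phi_aZ}\|^2=2-2\operatorname{Re}(Pe^{-i\phi_a})\le\eta^2/9.\qquad\square$$

### 4.4 Laser Dynamics: Entangling and Reading

Define the *query* of length $\tau$ as $O_\tau=\exp(-i\tau\sum_ay_a\hat n_a)$.

**Lemma 2.** *Consider an isolated tile with $J\le1/q$, and suppose local layers are perfect and instantaneous. Each of the following can be implemented exactly, up to a phase, using $O(q)$ local layers:*

*(a) a controlled-$Z$ gate between neighbors, with waiting time $\pi/J$;*

*(b) a query of length $\tau\ge\pi$, with waiting time $O(q^2\tau)$.*

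*Proof.* Take a Hadamard matrix of order $Q$, with $q\le Q<2q$, whose first column is all ones. Assign a row $s_a$ to each address. Wait for $Q$ segments of equal length $t$ with $\Omega=\Delta=0$. Conjugate segment $l$ by $X$ on the atoms with $s_a(l)=-1$.

The conjugated Hamiltonians are diagonal, so they commute. If atoms $a,a'$ interact with strength $V_{aa'}$, the total coefficient of $Z_aZ_{a'}$ is

$$\tfrac14\,t\,V_{aa'}\sum_l s_a(l)s_{a'}(l).$$

It vanishes for distinct rows. The interaction also produces single-atom $Z$ rotations. These are known and independent of the data, so one more local layer removes them.

For (a), give the two neighbors the same row and all other atoms rows of their own. Take $t=\pi/(QJ)\ge1$. The result is $e^{-i\pi Z_aZ_{a'}/4}$, which is controlled-$Z$ up to a local layer.

For (b), make all rows distinct, and put a $\delta$-pulse of area $2q\tau$ in the first segment, so that $t=O(q\tau)$. By (3), it contributes $\exp(-i\tau\sum_a(2a+\frac12+y_a)\hat n_a)$. A local layer removes the part that does not involve $y$. $\square$

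*Interactions cause no error during these long waits. Within a tile, they matter only during the short local layers.* This is why the final cost is linear in $1/\varepsilon$.

### 4.5 Network Evaluation and Measurement

Fix windows $w_1,\dots,w_M$, where $M\le D$ is a power of two. Each window is a list of $\rho$ data addresses. Define

$$\bar g(y)=\frac1M\sum_pg(y_{w_p}),\qquad Y=\frac1q\sum_a\hat n_a,\qquad\kappa=\frac Dq\ge\frac12.$$

**Lemma 3.** *There is $W=\tilde O(S)$, depending only on $g$, $\varepsilon$ and $M$, with the following property. For any $D\ge\max(W,M)$, some circuit of one-qubit gates, two-qubit gates and queries achieves*

$$\big|\langle Y\rangle-\tfrac12-\kappa(\bar g(y)-\tfrac12)\big|\le\varepsilon/8\quad\text{for all }y.$$

*The circuit has $G=\tilde O(\rho q)$ operations. Each query has length at least $\pi$, and the total query length is $\tilde O(\rho\Lambda/\varepsilon)$.*

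*Proof.* The circuit has four steps.

*1. Select.* Put an index register in a uniform superposition over $p\in\{1,\dots,M\}$.

*2. Read.* Fix a window coordinate $u$ and a control qubit. For each $p$, flip data atom $w_p(u)$ if the index is $p$ and the control is 1. Apply $O_\tau$ and undo the flips. The data atoms begin and end in $|0\rangle$, and the control acquires the phase $e^{-i\tau y_{w_p(u)}}$. This takes $\tilde O(M)$ gates.

Use these phases, with $\tau=\pi2^j$ for $0\le j\le b$, to run phase estimation on $y_{w_p(u)}/2$. With probability at least $8/\pi^2$, the estimate is within $2^{-b-1}$ modulo 1 [21, Theorem 11]. Represent it in $[-\frac14,\frac34)$, double it, and clip it to $[0,1]$.

Take the median of $O(\log(\rho/\varepsilon))$ repetitions for each $u$. For each $p$, all $\rho$ values are then correct to within $2^{-b}$, except with probability $\varepsilon/16$. Later gates act classically on these registers, so we may compute probabilities as if they had been measured.

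*3. Evaluate.* Run the Boolean circuit for $g$ reversibly, with a fresh qubit for each gate. Set a bit $o$ to 1 if a uniformly random $b$-bit fraction, prepared on fresh qubits, is less than the result. Then

$$|\Pr[o=1]-\bar g(y)|\le(\Lambda+1)2^{-b}+\varepsilon/16\le\varepsilon/8.$$

*4. Spread.* Copy $o$ to all data atoms with CNOTs. Prepare one fresh work atom in $|+\rangle$ and apply a CNOT from it to every other work atom. Each work atom now reads 1 with probability exactly $1/2$, whatever it held before. Hence $\langle Y\rangle=\kappa\Pr[o=1]+(1-\kappa)/2$.

The circuit uses $\tilde O(S)$ work atoms, and we may take $W\ge S$. It has $\tilde O(S+\rho M+q)=\tilde O(\rho q)$ operations. The total query length is $O(\rho2^b\log(\rho/\varepsilon))$. $\square$

## 5. Analysis Methodology

**Error measure.** A program *$\varepsilon$-computes* $f$ if, for some $\kappa\in[\frac12,1]$ and all inputs $x$,

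$$\big|F(x)-\tfrac12-\kappa(f(x)-\tfrac12)\big|\le\kappa\varepsilon.\tag{4}$$

Thresholding $F$ at $1/2$, as ResQ does, then gives the network's label whenever $|f(x)-\frac12|>\varepsilon$.

**Comparing evolutions.** Let $H,H'$ have propagators $U,U'$. For an observable $O$, put $O'(t)=U'(T,t)^\dagger O\,U'(T,t)$. Duhamel's formula gives

$$\|U-U'\|\le\int_0^T\|H-H'\|\,dt,\qquad|\langle O\rangle_H-\langle O\rangle_{H'}|\le\int_0^T\|[H-H',O'(t)]\|\,dt.\tag{5}$$

**Locality.** We use the Lieb–Robinson bound [23, Theorem 3.1] with decay function $(1+\text{distance})^{-6}$. It gives constants $C_0,v_0$, depending only on $C_6$, such that every program satisfies

$$\|[U(T,t)^\dagger\hat n_iU(T,t),\hat n_j]\|\le C_0e^{v_0T}|\vec p_i-\vec p_j|^{-6}\qquad(i\ne j).\tag{6}$$

**Approximation.** Bernstein's inequality [26] states that $\|P'\|_\infty\le\ell\|P\|_\infty$ for a trigonometric polynomial $P$ of degree at most $\ell$.

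## 6. Evaluation and Analysis

### 6.1 TileQ's Flagship Result

We first show that the full Hamiltonian (2) carries out the design on any number of tiles.

**Proposition 1.** *In the setting of Lemma 3, there are spacings $\sigma,\Gamma$ and a schedule of duration*

$$T=\tilde O\!\left(\frac{\rho^2q^6+\rho q^2\Lambda}{\varepsilon}\right)\tag{7}$$

*with the following property. For every $K$, an array of $K$ tiles holding $y^{(1)},\dots,y^{(K)}$ satisfies (4), with $f=K^{-1}\sum_\nu\bar g(y^{(\nu)})$ and $\kappa=D/q$.*

*Proof. One tile.* After routing with swaps, the circuit of Lemma 3 has $O(G\sqrt q)$ controlled-$Z$ gates between neighbors. By Lemma 2, it needs $L=O(Gq^{3/2})$ local layers. Implement them by Lemma 1 with $\eta=\varepsilon/(16Lq)$. Their total duration is bounded by some $T_{\rm loc}=\tilde O(Gq^{5/2})$ that does not depend on $J$. Choose $\sigma\ge1$ so that

$$J=\min\{C_6,\ \varepsilon/(80qT_{\rm loc})\}.$$

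A square lattice has $8j$ sites at sup-distance $j$ from a given site, and $\sum_j8j^{-5}<9$. So the interaction within a tile has norm at most $5Jq$. By (5), replacing every local layer with its ideal version changes the tile's propagator, up to a phase, by at most

$$5JqT_{\rm loc}+Lq\eta\le\varepsilon/8.$$

Thus $\langle Y\rangle$ is within $\varepsilon/4$ of its value in Lemma 3.

*Duration.* The controlled-$Z$ gates wait for a total time $O(G\sqrt q/J)=\tilde O(G^2q^4/\varepsilon)$. The queries wait for $\tilde O(\rho q^2\Lambda/\varepsilon)$. Adding $T_{\rm loc}$ and using $G=\tilde O(\rho q)$ gives (7). The schedule does not depend on $\Gamma$ or $K$.

*Many tiles.* Let $H'$ be $H$ without the interactions between tiles. Two tiles at sup-distance $j$ on the tile grid are at least $\sigma\Gamma j/2$ apart. The omitted terms that touch a given tile $\nu$ therefore have total norm at most

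$$\sum_{j\ge1}8j\,q^2J(\Gamma j/2)^{-6}\le576\,q^2J\Gamma^{-6}.$$

Under $H'$, that tile's observable $Y_\nu$ stays supported on the tile, so it commutes with all other omitted terms. By (5),

$$|\langle Y_\nu\rangle_H-\langle Y_\nu\rangle_{H'}|\le\chi:=1152\,q^2JT\,\Gamma^{-6}.$$

Choose $\Gamma$ so that $\chi\le\varepsilon^3/16$. This choice is independent of $K$. Since $F$ is the average of the $\langle Y_\nu\rangle$, its total error is at most $\varepsilon/8+\varepsilon/4+\chi\le\varepsilon/2\le\kappa\varepsilon$. $\square$

**Theorem 1.** *Fix a network of the form (1), an error $\varepsilon$, and a power of two $m$. There are a tile size $q=\tilde O(S+c(ms+r)^2)$ and a single schedule of duration (7) that $\varepsilon$-computes the network for every $n$ divisible by $m$, using $N=q(n/m)^2$ atoms.*

*Moreover, for any $\gamma\in(0,1]$, one can choose $m$ independently of $n$ so that*

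$$N\le(1+\gamma)\,d\qquad\text{and}\qquad q=\tilde O(S/\gamma+\rho/\gamma^2).$$

*Proof.* Give each $m\times m$ block of output positions one tile, with $M=m^2$ windows. These windows cover $D_0=c((m-1)s+r)^2$ features, which the tile stores on its data atoms. Take $D=\max(D_0,W)$ and store 0 on any spare data atoms. The average of $\bar g$ over the tiles is exactly (1), so Proposition 1 applies.

For the second claim, let $m$ be the least power of two with $ms\ge5r/\gamma$ and $cm^2s^2\ge2W/\gamma$. It exists because $W$ grows only polylogarithmically in $m$, and it satisfies $cm^2s^2=\tilde O(S/\gamma+\rho/\gamma^2)$. Now $D=D_0$, and

$$q\le cm^2s^2\big((1+\gamma/5)^2+\gamma/2\big)\le(1+\gamma)cm^2s^2.$$

Hence $N\le(1+\gamma)cn^2s^2\le(1+\gamma)d$. $\square$

Taking $m=1$ covers every image size. It also covers fully connected ResNets, in time polynomial in $S$, $\Lambda$ and $1/\varepsilon$. The feature density in the second claim is essentially the best possible, since each coupling holds at most one feature.

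On any dataset, the soft label's accuracy falls short of the network's by at most the fraction of samples with $|f-\frac12|\le\varepsilon$.

| | ResQ [1] | TileQ |
|---|---|---|
| Features on $N$ atoms | $3+N/2$ | $N/(1+\gamma)$ on large images |
| Agreement with a given ResNet | No guarantee | Error $\varepsilon$ on all inputs |
| Duration | At most 4 µs | Eq. (7), independent of image size |
| Evidence | Simulation and hardware | Proof |

### 6.2 Impact of Atom Configuration

We next show that no other arrangement of atoms computes a larger class of functions in size-independent time.

**Lemma 4.** *There are constants $C,v>0$, depending only on $C_6$, with the following property. Take any program, any atom $i$ and any $\varepsilon\in(0,1)$. Setting all but $\rho_T\le Ce^{vT}/\varepsilon$ suitably chosen couplings to zero gives a program whose value $F_i(x)$ of $\langle\hat n_i\rangle$ is within $\varepsilon$ of the original, for all $x$.*

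*Proof.* Set $h_j=0$ for atoms farther than $R\ge1$ from atom $i$. The atoms are 1-separated, so (5) and (6) bound the change by $O(Te^{v_0T}R^{-4})$. This is at most $\varepsilon$ for some $R$ with $R^4=O(e^{(v_0+1)T}/\varepsilon)$. Only $O(R^2)$ couplings remain. $\square$

**Theorem 2.** *Let $\mathcal F$ be a set of functions $f:[0,1]^d\to[0,1]$, where $d$ may vary with $f$. The following are equivalent, with all approximations uniform in $x$.*

1. *For every $\varepsilon>0$ there is a $T$ such that each $f\in\mathcal F$ is within $\varepsilon$ of the soft label of a program of duration at most $T$.*
2. *For every $\varepsilon>0$ there are $\rho,\Lambda$ such that each $f\in\mathcal F$ is within $\varepsilon$ of a finite average of $[0,1]$-valued, $\Lambda$-Lipschitz functions of at most $\rho$ features each.*
3. *Statement 1 holds with TileQ programs that share one schedule for each $\varepsilon$.*

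*Proof.* Clearly 3 implies 1.

Assume 1. By Lemma 4, $f$ is within $2\varepsilon$ of $N^{-1}\sum_iF_i$. Each $F_i$ depends on at most $\rho_T$ features. Couplings have slope at most 1 in absolute value, so (5) shows that $F_i$ is $2\rho_TT$-Lipschitz. This gives 2.

Assume 2, and let $f$ be within $\varepsilon$ of $K^{-1}\sum_\nu g_\nu$. Fix a grid in $[0,1]^\rho$ of mesh at most $\varepsilon/\Lambda$. For a table $z$ of values in $[0,1]$ on this grid, let $g(y,z)$ be its multilinear interpolant at $y$. This function is Lipschitz, takes values in $[0,1]$, and does not depend on $f$. If $z_\nu$ tabulates $g_\nu$, then $|g(y,z_\nu)-g_\nu(y)|\le\varepsilon$.

Let tile $\nu$ hold the features of $g_\nu$, together with $z_\nu$ as constant couplings. Apply Proposition 1 to $g$ with $M=1$, adding spare data atoms until $1-\kappa\le\varepsilon$. Then $|F-f|\le4\varepsilon$, which gives 3. $\square$

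For example, a ReLU network with one hidden layer computes the parity of $d$ bits. A function of fewer than $d$ bits has the same mean on even and odd strings, so any average of such functions has error at least $1/2$. *Size-independent execution time is therefore impossible for ResNets in general.* The same limit applies to ResQ, which becomes a program in our sense once the three features in its pulses are fixed.

### 6.3 Impact of Precision on Pulse Duration

For $\Lambda\ge2$, consider

$$g_\Lambda(y)=\min\{1,\Lambda|y-\tfrac12|\},\qquad f_\Lambda(x)=\frac1d\sum_{j=1}^dg_\Lambda(x_j).$$

With $t=\Lambda(y-\frac12)$, we have $g_\Lambda=t_++(-t)_+-(t-1)_+-(-t-1)_+$. So one residual block with four ReLUs and $1\times1$ convolutions computes $f_\Lambda$. Theorem 1 implements it with multiplicity 1 in time $\tilde O(\Lambda/\varepsilon)$.

**Theorem 3.** *There are $c_0,\varepsilon_0>0$, depending only on $C_6$, such that for all $d\ge1$, $\Lambda\ge2$ and $\varepsilon\le\varepsilon_0$, every program of multiplicity $k$ that $\varepsilon$-computes $f_\Lambda$ has*

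$$T\ge\frac{c_0\Lambda}{k\varepsilon}.$$

*Proof.* Put $\lambda=\Lambda/2$ and $\ell=\lfloor\lambda/(48\varepsilon)\rfloor$. For $\varepsilon\le1/96$, we have $\ell\ge\lambda/(96\varepsilon)\ge\lambda$. If $3kT>\ell+1$, we are done, so assume $3kT\le\ell+1$.

*Step 1: the target is far from polynomials.* Let $E$ be the best uniform error in approximating $g_\Lambda$ on $[0,1]$ by a polynomial of degree at most $\ell$. Substitute $y=(1+\sin\theta)/2$. We obtain a trigonometric polynomial $P$ of degree at most $\ell$ within $E$ of the $\lambda$-Lipschitz function $\min\{1,\lambda|\sin\theta|\}$.

Taylor's formula with step $1/\ell$ and Bernstein's inequality give

$$\|P'\|_\infty\le\lambda+2\ell E+\tfrac12\|P'\|_\infty.$$

Hence $\|P''\|_\infty\le2\ell\lambda+4\ell^2E$. Comparing second differences at $\theta=0$ with step $1/(2\ell)$ gives

$$\frac{23\lambda}{24\ell}\le2\lambda\sin\frac1{2\ell}\le4E+\frac{\|P''\|_\infty}{4\ell^2}\le5E+\frac\lambda{2\ell}.$$

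So $E\ge\lambda/(12\ell)\ge4\varepsilon$.

*Step 2: two input distributions.* By the Hahn–Banach theorem, there is a signed measure on $[0,1]$ of total variation 1 that annihilates polynomials of degree at most $\ell$ and integrates $g_\Lambda$ to $E$. Twice its positive and negative parts are probability measures $\mu_+,\mu_-$ whose first $\ell$ moments agree. Draw all features independently from $\mu_+$, or all from $\mu_-$. The two means of $f_\Lambda$ differ by $2E\ge8\varepsilon$.

*Step 3: the device barely distinguishes them.* Take $F_i$ from Lemma 4 and fix all features except $x_j$. Up to a scalar, the Hamiltonian has the form $H_0(t)+x_jB(t)$ with $\|B(t)\|\le k/2$. The Dyson series bounds the $u$-th derivative of the propagator in $x_j$ by $(kT/2)^u$. Leibniz's rule then gives $|\partial_j^uF_i|\le(kT)^u$.

The degree-$\ell$ Taylor polynomial of $F_i$ at $x_j=1/2$ therefore has error at most

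$$\frac{(kT/2)^{\ell+1}}{(\ell+1)!}\le2^{-\ell-1}.$$

Switching one feature from $\mu_+$ to $\mu_-$ thus changes the mean of $F_i$ by at most $2^{-\ell}$. Only $\rho_T$ features affect $F_i$, so the two means of $F$ differ by at most $2\varepsilon+\rho_T2^{-\ell}$.

*Step 4: comparison.* By (4) and $\kappa\ge1/2$, Steps 2 and 3 give

$$8\varepsilon\le6\varepsilon+2\rho_T2^{-\ell}.$$

Hence $2^\ell\le Ce^{vT}/\varepsilon^2$. Since $\ell\ge1/(96\varepsilon)$, a small enough $\varepsilon_0$ ensures $\ln(C/\varepsilon^2)\le\ell/6$. Then $vT\ge\ell/2\ge\lambda/(192\varepsilon)$. $\square$

### 6.4 Robustness to Noise and Finite Sampling

**Proposition 2.** *Consider the program of Proposition 1 on $K$ tiles.*

*(a) Suppose each atom $i$ suffers noise given by a single-atom Lindblad generator with $\|\mathcal L_i^\dagger(O)\|\le\xi\|O\|$ for all $O$. Then the error bound in (4) grows by at most $\xi qT$, for every $K$.*

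*(b) Without noise, let $\hat F$ be the fraction of atoms found excited in one shot. Then $\frac12+(\hat F-\frac12)/\kappa$ is within $2\varepsilon$ of $f$ with probability at least $1-\varepsilon-1/(K\varepsilon^2)$.*

*Proof.* (a) Repeat the comparison with $H'$ in Proposition 1. The integrand in (5) gains the term $\|\sum_i\mathcal L_i^\dagger(Y_\nu'(t))\|$. Only the $q$ atoms of tile $\nu$ contribute, each at most $\xi$.

(b) The same comparison changes $\langle Y_\nu Y_{\nu'}\rangle$ by at most $2\chi$. Tiles are independent under $H'$, so distinct tiles have covariance at most $4\chi$ under $H$. Hence $\operatorname{Var}\hat F\le1/(4K)+\varepsilon^3/4$. Apply Chebyshev's inequality with threshold $\kappa\varepsilon\ge\varepsilon/2$, and then (4). $\square$

Part (a) covers decay, dephasing and miscalibrated pulses. It does not cover errors in atom positions.

### 6.5 Limitations

We ran no simulations or hardware experiments, and we claim no improvement on ResQ's measured accuracies. The polynomial in (7) is large. TileQ would exceed Aquila's 4 µs runtime and array size, and it needs correspondingly low noise and finely resolved couplings. The optimality in Theorem 3 concerns $\Lambda$ and $\varepsilon$, not the network size. Finally, TileQ evaluates residual blocks by reversible arithmetic inside the analog evolution, and we claim no speedup over parallel classical inference.

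## 7. Conclusion

TileQ shows that the controls used by ResQ suffice to run any pooled convolutional ResNet. It does so with a uniform error guarantee, close to one atom per feature, and a duration independent of image size. Its dependence on precision is optimal up to logarithms, and no layout computes a larger class of functions in size-independent time. *The main open problem is to reduce the dependence on tile size enough for these guarantees to hold within realistic coherence times.*

## References

[1] N. S. DiBrita, J. Han, T. Patel. ResQ: A novel framework to implement residual neural networks on analog Rydberg atom quantum computers. ICCV 2025; arXiv:2506.21537.

[2] K. He, X. Zhang, S. Ren, J. Sun. Deep residual learning for image recognition. CVPR 2016.

[3] R. T. Q. Chen, Y. Rubanova, J. Bettencourt, D. Duvenaud. Neural ordinary differential equations. NeurIPS 2018.

[4] J. Wurtz et al. Aquila: QuEra's 256-qubit neutral-atom quantum computer. arXiv:2306.11727.

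[5] M. Kornjača et al. Large-scale quantum reservoir learning with an analog quantum computer. arXiv:2407.02553.

[6] K. Sotirov, S. Acheche, A. A. Gentile, O. Simeone. Analog quantum asynchronous event-based graph neural network. arXiv:2606.11000.

[7] A. Khatun, A. Karim, M. Usman. A hardware efficient quantum residual neural network without post-selection. arXiv:2604.06866.

[8] A. G. Rattew, P.-W. Huang, N. Guo, L. Pira, P. Rebentrost. Accelerating inference for multilayer neural networks with quantum computers. arXiv:2510.07195.

[9] M. Ahammad et al. The cost of nonlinearity in fault-tolerant quantum neural networks. arXiv:2612.14542.

[10] H.-X. Tao, J. Hu, R.-B. Wu. Unleashing the expressive power of pulse-based quantum neural networks. arXiv:2402.02880.

[11] L. Gonon, A. Jacquier, M. Mordarski. Quantitative universal approximation for noisy quantum neural networks. arXiv:2604.02064.

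[12] A. Y. Liu, L. Pira. The cost of removing tunability in quantum data re-uploading. arXiv:2606.25598.

[13] F. Cesa, H. Pichler. Universal quantum computation in globally driven Rydberg atom arrays. Phys. Rev. Lett. 131, 170601, 2023.

[14] H.-Y. Hu et al. Universal dynamics with globally controlled analog quantum simulators. arXiv:2508.19075.

[15] M. Werner. Polynomial equivalence of the global transverse-field Ising model and the gate model of quantum computation. arXiv:2607.01227.

[16] J.-S. Li, N. Khaneja. Control of inhomogeneous quantum ensembles. Phys. Rev. A 73, 030302, 2006.

[17] G. H. Low, T. J. Yoder, I. L. Chuang. Methodology of resonant equiangular composite quantum gates. Phys. Rev. X 6, 041067, 2016.

[18] J. Haah. Product decomposition of periodic functions in quantum signal processing. Quantum 3, 190, 2019.

[19] D. Motlagh, N. Wiebe. Generalized quantum signal processing. PRX Quantum 5, 020368, 2024.

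[20] D. W. Leung, I. L. Chuang, F. Yamaguchi, Y. Yamamoto. Efficient implementation of coupled logic gates for quantum computation. Phys. Rev. A 61, 042310, 2000.

[21] G. Brassard, P. Høyer, M. Mosca, A. Tapp. Quantum amplitude amplification and estimation. Contemp. Math. 305, 2002.

[22] R. Trivedi, A. Franco Rubio, J. I. Cirac. Quantum advantage and stability to errors in analogue quantum simulators. Nat. Commun. 15, 6507, 2024.

[23] B. Nachtergaele, R. Sims, A. Young. Quasi-locality bounds for quantum lattice systems I. J. Math. Phys. 60, 061101, 2019.

[24] T. T. Cai, M. G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. Ann. Statist. 39, 2011.

[25] R. Beals, H. Buhrman, R. Cleve, M. Mosca, R. de Wolf. Quantum lower bounds by polynomials. J. ACM 48, 2001.

[26] R. A. DeVore, G. G. Lorentz. *Constructive Approximation*. Springer, 1993.
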